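\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{informaltheorem}[theorem]{Informal Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sj}{\mathsf j}
\newcommand{\sh}{\mathsf h}
\newcommand{\sy}{\mathsf y}
\newcommand{\sn}{\mathsf n}
\newcommand{\tr}{{\rm tr}}
\newcommand{\st}{{\rm st}}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
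\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The exact high-frequency error of Cartesian PML truncation\\ for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For black-box Helmholtz scattering truncated by a Cartesian perfectly matched layer (PML) with a bounded measurable absorption profile, we find the exact order of the error when the solution operator grows subexponentially in the frequency. We show that some growth condition is necessary and, for scatterers in a ball and a common scaling angle, we determine how much exponential growth a given PML tolerates.
\end{abstract}

\section{Introduction}

A perfectly matched layer (PML) \cite{Be94} stands in for the radiation condition in a scattering problem. The coordinates are stretched into the complex plane in a layer around the scatterer, and a Dirichlet condition is imposed where the layer ends.

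For radial layers, exponential convergence at fixed frequency goes back to \cite{LS98}. Exponential accuracy as the frequency $k$ tends to infinity was proved in \cite{GLS23} for scatterers in the black-box framework of \cite{SZ91}, including those whose solution operator grows exponentially, provided that the layer is wide or strong enough. An asymptotically optimal error bound for spherical layers appears in \cite{Sph26}.

Less is known for Cartesian layers. Convergence at fixed frequency is proved in \cite{KP10,BP13}, and in \cite{OL26} for rough wave speeds in two dimensions. Bounds explicit in $k$ were obtained in \cite{CX13} with no scatterer, and in \cite{WZ26,LWY26} for star-shaped Dirichlet obstacles. The last of these papers allows monotone Lipschitz profiles and gives an explicit exponent.

The closest earlier result is that of Averseng, Galkowski and Spence \cite[Theorem 2.1]{AGS26}. For any black box, they bound the error by $C\exp(-ckw\tan\theta)$, where $w$ is the width of the layer, $\theta$ is the scaling angle and $c>0$ is unspecified. They assume that the scaling function is smooth and is linear near the outer boundary, and that the solution operator is polynomially bounded in $k$. To our knowledge, no matching lower bound is known for Cartesian layers, and no frequency-explicit result covers exponential growth.

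Our results can be described as follows.

\begin{informaltheorem}
Truncate a black-box scattering problem in $\R^d$, $d\ge2$, by a Cartesian PML whose profile is bounded, measurable and non-negative.

If the solution operator grows subexponentially, then the error in a box around the scatterer is bounded above and below by multiples of $k^{(1-d)/2}e^{-k\Phi}$. The exponent $\Phi$ is explicit and does not depend on the scatterer.

The growth condition cannot be dropped, even for a penetrable ball, but it can be relaxed. For scatterers in a ball and a common scaling angle there is an explicit $\Lambda_c>0$ with the following property. If the solution operator grows like $e^{k\Lambda}$ with $\Lambda<\Lambda_c$, then the relative error is exponentially small, with an explicit and optimal exponent. If $\Lambda>\Lambda_c$, then the PML problem can be singular.
\end{informaltheorem}

\section{Statement of the main results}

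\subsection{The black-box setting}

Let $d\ge2$, $k\ge1$ and $P_0:=-k^{-2}\Delta$. Let $K\subset\R^d$ be compact with non-empty interior, and let $\cH:=\cH_0\oplus L^2(\R^d\setminus K)$, where $\cH_0$ is a Hilbert space. Inner products are linear in the first argument. A function equal to one on $K$ acts as the identity on $\cH_0$, and $\cH(U):=1_U\cH$ for $U\supset K$.

A \emph{black box in $K$} is a self-adjoint operator $P$ on $\cH$, with domain $\cD$, as in \cite{SZ91} and \cite[Chapter 4]{DZ19}. Thus elements of $\cD$ are in $H^2_{\rm loc}$ outside $K$, where $P$ acts as $P_0$; every $u\in H^2(\R^d)$ vanishing near $K$ lies in $\cD$, with $Pu=P_0u$; and $1_K(P+i)^{-1}$ is compact. The operator $P$ may depend on $k$. Following \cite{AGS26}, we also assume that $(P-1)u=0$ has no non-zero compactly supported solution. Dirichlet, Neumann and penetrable Lipschitz obstacles are examples.

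The resolvents $R_P^\pm:=\lim_{\epsilon\downarrow0}(P-1\mp i\epsilon)^{-1}$ then exist on compactly supported data, and $R_Pf:=R_P^+f$ is the unique outgoing solution of $(P-1)u=f$ \cite[Theorems 4.4 and 4.17]{DZ19}. We write $R_0^\pm$ and $R_0$ when $P=P_0$. The kernel of $R_0$ is $G(x-y)$, where
\[
G(z):=\frac{ik^2}{4}\Big(\frac{k}{2\pi\rho(z)}\Big)^{\nu}H^{(1)}_\nu(k\rho(z)),\qquad
\rho(z):=\Big(\sum_jz_j^2\Big)^{1/2},\qquad \nu:=\frac{d-2}2,
\]
and square roots are principal. For bounded $U$ and $v\in L^2(U)$ we have the standard facts
\begin{equation}\label{e:free}
\|1_UR_0^\pm1_U\|\le Ck,\qquad
\pm\Im\langle R_0^\pm v,v\rangle=\frac\pi2\Big(\frac k{2\pi}\Big)^d\|\hat v\|^2_{L^2(\Sp)},\qquad
\hat v(\omega):=\int e^{-ik\omega\cdot y}v(y)\,dy .
\end{equation}

\subsection{Definition of the PML operator}

Let $0<R_{\st,j}<R_{\tr,j}$ and $Q_\star:=\prod_j(-R_{\star,j},R_{\star,j})$ for $\star\in\{\st,\tr\}$. Fix an open set $\Omega$ with $K\subset\Omega\subset Q_\st$. The data are supported in $\Omega$, and the error is measured there.

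The profiles are any $\sigma_j\in L^\infty(-R_{\tr,j},R_{\tr,j})$ such that $\sigma_j\ge0$, $\sigma_j=0$ on $(-R_{\st,j},R_{\st,j})$, and
\[
S_j:=\int_0^{R_{\tr,j}}\sigma_j=\int_{-R_{\tr,j}}^0\sigma_j>0 .
\]
Put $L_j:=R_{\tr,j}+iS_j$, $\alpha_j:=1+i\sigma_j(x_j)$ and $A:=\prod_j\alpha_j$. For $u\in H^1$ let
\[
\Delta_\sigma u:=A^{-1}\sum_j\partial_j\big(A\alpha_j^{-2}\partial_ju\big)
\]
whenever the sum, taken in distributions, is in $L^2$. With $\chi\in C_c^\infty(Q_\st)$ equal to one near $K$, define
\begin{gather*}
\cD(Q_\tr):=\big\{u\in\cH(Q_\tr):\ \chi u\in\cD,\ (1-\chi)u\in H^1_0(Q_\tr),\ \Delta_\sigma(1-\chi)u\in L^2\big\},\\
P^D_\sigma u:=P\chi u-k^{-2}\Delta_\sigma(1-\chi)u .
\end{gather*}
Both $\cD$ and $\cD(Q_\tr)$ carry graph norms. The scaling in \cite{AGS26} is $\sigma_j=F_j''\tan\theta$, with $F_j$ smooth and $F_j'(x)=x$ near $\pm R_{\tr,j}$. It therefore always satisfies
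\begin{equation}\label{e:angle}
S_j=R_{\tr,j}\tan\theta\quad\text{for all $j$, with }\theta\in(0,\pi/2).
\end{equation}
We assume \eqref{e:angle} only where we say so.

The size of the solution operator and the truncation error are
\[
N_P:=\max\big\{k,\|1_\Omega R_P1_\Omega\|\big\},\qquad
E_P:=\big\|1_\Omega\big(R_P-(P_\sigma^D-1)^{-1}\big)1_\Omega\big\| .
\]
We set $E_P:=\infty$ if $P^D_\sigma-1:\cD(Q_\tr)\to\cH(Q_\tr)$ is not invertible. Thus \emph{every upper bound on $E_P$ includes the assertion that the PML problem is well posed.}

\subsection{The main results}

Define
\begin{equation}\label{e:Phi}
\Phi:=\min_{j,\pm}\ \min_{x,y\in\overline\Omega}\ \Im\Big(\big(2L_j\mp(x_j+y_j)\big)^2+\sum_{i\ne j}(x_i-y_i)^2\Big)^{1/2}.
\end{equation}

\begin{theorem}[Explicit error bound]\label{t:upper}
Given $\delta>0$ there is $C>0$, depending only on $\delta,K,\Omega,Q_\st$, such that the following holds for all $k\ge1$, all black boxes in $K$, and all PMLs with
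\begin{equation}\label{e:delta}
R_{\tr,j}\ge R_{\st,j}+\delta,\qquad S_j\ge\delta R_{\tr,j},\qquad j=1,\dots,d .
\end{equation}
We have $C^{-1}\min_jS_j\le\Phi\le2\min_jS_j$, and
\[
Ck^{(d-3)/2}N_Pe^{-k\Phi}\le1\qquad\Longrightarrow\qquad E_P\le Ck^{(d-3)/2}N_P^2\,e^{-k\Phi}.
\]
\end{theorem}

By Lemma \ref{l:cutoff}, $N_P\le C(k+\|\chi R_P\chi\|)$, and $E_P$ also controls the error in the graph norm. So Theorem \ref{t:upper} contains \cite[Theorem 2.1]{AGS26}. It needs no smoothness or linearity of the scaling, no upper bound on $\theta$, and no polynomial bound.

\begin{theorem}[Exact order of the error]\label{t:exact}
Fix the numbers $L_j$ and let $\Omega=\prod_j(-r_j,r_j)$. Then
\begin{equation}\label{e:Phibox}
\Phi=2\min_j\Im\Big((L_j-r_j)^2+\sum_{i\ne j}r_i^2\Big)^{1/2},
\end{equation}
and there are $\eta,c,C,k_0>0$ such that, for $k\ge k_0$, every black box in $K$ with $N_P\le e^{\eta k}$ satisfies
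\[
c\,k^{(1-d)/2}e^{-k\Phi}\le E_P\le C\,k^{(1-d)/2}e^{-k\Phi}.
\]
\end{theorem}

This applies to nontrapping scatterers at all large frequencies, and to the obstacles listed above at most frequencies \cite{LSW21}. By Lemma \ref{l:root}, \eqref{e:Phibox} is strictly larger than the exponent in \cite[Theorem 2.8]{LWY26}.

One would like to dispense with the condition on $N_P$ altogether. This is impossible.

\begin{theorem}[A growth condition is necessary]\label{t:ball}
Fix a PML satisfying \eqref{e:angle}, let $K=\overline B(0,r_1)$, and let $M>0$. If $\sn$ is large enough, then the penetrable ball $K$ with refractive index $\sn$ has $E_P\ge e^{Mk}$ along a sequence $k\to\infty$.
\end{theorem}

The last two theorems identify the correct condition. For $n\in\mathbb Z^d$ let $\ve_n:=\operatorname{diag}((-1)^{n_j})$ and $z_n:=(2n_jL_j)_{j=1}^d$. Let $T$ and $T_n$ be the integral operators on $Q_\st$ with kernels
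\begin{equation}\label{e:T}
T(x,y):=\sum_{n\ne0}\det(\ve_n)\,T_n(x,y),\qquad T_n(x,y):=G(z_n+\ve_ny-x).
\end{equation}
For $N\ge k$ and $U\subset Q_\st$ define
\begin{gather*}
\|v\|_N^2:=\Im\langle R_0v,v\rangle+k^2N^{-1}\|v\|_{L^2}^2,\\
\kappa(U,N):=\sup\big\{|\langle Tv,v'\rangle|:\ v,v'\in L^2(U),\ \|v\|_N=\|v'\|_N=1\big\}.
\end{gather*}
The number $\kappa$ involves no scatterer. It increases with $U$ and with $N$.

\begin{theorem}[Worst-case error]\label{t:worst}
There are $c,C>0$, depending only on $K$ and $\Omega$, such that the following hold for every PML and all $N\ge k\ge1$.
\begin{enumerate}
\item[(i)] If $\kappa(\Omega,N)\le c$, then every black box in $K$ with $N_P\le N$ has $E_P\le CN\kappa(\Omega,N)$.
\item[(ii)] Some black box in $K$ has $N\le N_P\le CN$ and $E_P\ge\frac14N\min\{1,\kappa(K,N)\}$.
\end{enumerate}
\end{theorem}

Now assume \eqref{e:angle} and let $\Omega=B(0,r)$. Put $R_{\min}:=\min_jR_{\tr,j}$ and $L:=R_{\min}(1+i\tan\theta)$. For $\mu,\Lambda\ge0$ define
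\begin{gather}
\Psi(\mu,\lambda):=\Im\lambda-\int_0^\mu\arccosh\frac{|\lambda+s|+|\lambda-s|}{2|\lambda|}\,ds,\qquad
\tau(\mu):=-\Psi(\mu,r),\label{e:Psi}\\
\Phi_\Lambda:=\min_{\mu\ge0}F_\Lambda(\mu),\qquad F_\Lambda(\mu):=2\Psi(\mu,L)+\big(2\tau(\mu)-\Lambda\big)_+ .\label{e:PhiL}
\end{gather}
Lemma \ref{l:Psi} locates the minimum and shows that $\Phi_\Lambda$ is strictly decreasing in $\Lambda$, with a single zero $\Lambda_c$.

\begin{theorem}[The sharp trapping threshold]\label{t:threshold}
Fix a PML satisfying \eqref{e:angle}, and let $\Omega=B(0,r)$ and $\Lambda\ge0$.
\begin{enumerate}
\item[(i)] Let $\Lambda<\Lambda_c$. Given $K\subset\Omega$ and $C_0\ge1$ there are $C,k_0$ such that, for $k\ge k_0$, every black box in $K$ with $N_P\le C_0ke^{k\Lambda}$ has
\[
E_P/N_P\le k^Ce^{-k\Phi_\Lambda}.
\]
\item[(ii)] Let $\Lambda<\Lambda_c$ and $\eta>0$. There are $K\subset\Omega$ and, for every large $k$, a black box in $K$ with $N_P\asymp ke^{k\Lambda}$ and $E_P/N_P\ge e^{-k(\Phi_\Lambda+\eta)}$.
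\item[(iii)] Let $\Lambda>\Lambda_c$. There are $K\subset\Omega$ and, for every large $k$, a black box in $K$ with $N_P\asymp ke^{k\Lambda}$ for which $P^D_\sigma-1$ is not injective.
\end{enumerate}
\end{theorem}

Lemma \ref{l:Psi} also gives $\Lambda_c>2\tau(R_{\min})$, whatever the value of $\theta$. Smooth Dirichlet obstacles satisfy $N_P\le Ce^{Ck}$ \cite{Bu98}. For such an obstacle, once $R_{\min}$ exceeds a number depending only on the obstacle and $r$, the relative error is therefore exponentially small at \emph{all} large frequencies, for \emph{every} $\theta>0$.

\paragraph{Overview of the proofs}
With no scatterer, the truncated resolvent equals $R_0+T$ in $Q_\st$ (Lemma \ref{l:images}). The profile enters $T$ only through the numbers $L_j$, so its regularity plays no role and no propagation estimates are needed. Reflection across the truncation boundary was used in \cite{BP13,CX13,AGS26}, and image series for PML Green's functions in \cite{LLW19,Lu26}. We show that multiple reflections are always exponentially weaker than the strongest single reflection (Lemma \ref{l:dominant}), which gives $\Phi$.

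With a scatterer, we replace the solution by an equivalent free source $s$. The PML problem becomes
\[
s=\cS^+f+\cM Ts,
\]
where $\cM$ sends an incident wave to the source of the scattered wave (Lemma \ref{l:reduce}). On $L^2$, the operator $\cM$ can be exponentially large. However, conservation of flux shows that it is bounded uniformly from the dual of $\|\cdot\|_N$ to $\|\cdot\|_N$ (Lemma \ref{l:weighted}). This is related to the gain in resolvent estimates away from the trapped set \cite{Bu02,DV12}.

The lower bounds in Theorems \ref{t:worst} and \ref{t:threshold} come from a Friedrichs model \cite{Fr48}. For a ball we compute $\kappa$ using the plane-wave form of the addition theorem, as in the fast multipole method \cite{Ro93}.

\begin{remark}
We evaluate $\kappa(\Omega,ke^{k\Lambda})$ explicitly only for a ball and under \eqref{e:angle}, and we do not treat $\Lambda=\Lambda_c$. The extremal black boxes in Theorems \ref{t:worst} and \ref{t:threshold} depend on $k$, whereas the scatterer in Theorem \ref{t:ball} is fixed.
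\end{remark}

\section{Results about the free truncated resolvent}

\begin{lemma}\label{l:root}
Let $a,b\in\R^d$ with $a\cdot b>0$, and let $q>0$. Then $\Im\rho(a+ib)-q$ has the same sign as
\[
(a\cdot b)^2-q^2\big(|a|^2-|b|^2+q^2\big).
\]
In particular $\Im\rho(a+ib)\ge a\cdot b/|a|$.
\end{lemma}

\begin{proof}
Write $\rho=p+is$. Then $p,s>0$, $ps=a\cdot b$ and $p^2-s^2=|a|^2-|b|^2$, so the displayed quantity equals $(p^2+q^2)(s^2-q^2)$. For $q=a\cdot b/|a|$ it equals $q^2(|b|^2-q^2)\ge0$.
\end{proof}

The last inequality is known \cite{CX13,AGS26}; we need the exact criterion as well. Put
\[
q_n(x,y):=\Im\rho(z_n+\ve_ny-x),
\]
so that $\Phi$ is the minimum of $q_n$ over $\overline\Omega\times\overline\Omega$ and $|n|=1$. By \cite[10.17.5]{DLMF}, for $|k\rho|\ge c$ and $0\le\arg\rho\le\pi/2$,
\begin{equation}\label{e:G}
G(z)=c_d\,k^{(d+1)/2}\rho^{(1-d)/2}e^{ik\rho}\big(1+O(|k\rho|^{-1})\big),\qquad c_d\ne0 .
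\end{equation}

\begin{lemma}[Single reflections dominate]\label{l:dominant}
Let $x,y\in\overline{Q_\st}$.
\begin{enumerate}
\item[(i)] If $|n|>1$, then $q_n(x,y)>\min_{|m|=1}q_m(x,y)$.
\item[(ii)] Under \eqref{e:delta}, $q_n(x,y)\ge c|n|\min_jS_j$, with $c$ depending only on $\delta$ and $Q_\st$. Moreover $c\min_jS_j\le\Phi\le2\min_jS_j$, and $|T(x,y)|\le Ck^{(d+1)/2}e^{-k\Phi}$ for $x,y\in\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_n+\ve_ny-x=a+ib$. If $n_j=0$, then $b_j=0$ and $a_j=y_j-x_j$. If $n_j\ne0$, then
\[
a_jb_j>0,\qquad |b_j|=2|n_j|S_j,\qquad 2R_{\tr,j}-|x_j+y_j|\le|a_j|\le4|n_j|R_{\tr,j}.
\]

(i) Let $q:=\min_{|m|=1}q_m(x,y)>0$ and $t^2:=\sum_{n_i=0}a_i^2$. By Lemma \ref{l:root}, the inequality $q_{\pm e_j}\ge q$, with the sign of $x_j+y_j$, reads
\[
\big((2R_{\tr,j}-|x_j+y_j|)^2+q^2\big)\big(4S_j^2-q^2\big)\ge q^2\sum_{i\ne j}(x_i-y_i)^2 .
\]
If $n_j\ne0$ it follows that $(a_j^2+q^2)(b_j^2-q^2)\ge q^2t^2$, that is,
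\[
a_j^2b_j^2\ge q^2\big(a_j^2-b_j^2+t^2+q^2\big).
\]
Summing over these $j$ gives
\[
(a\cdot b)^2\ge\sum_ja_j^2b_j^2\ge q^2\big(|a|^2-|b|^2+q^2\big).
\]
The first inequality is strict if two entries of $n$ are non-zero, and the second is strict if some $|n_j|\ge2$. Now apply Lemma \ref{l:root}.

(ii) If $n_j\neq0$, then $|b_j|\ge\delta|a_j|/2$ and $|a_j|\ge2\delta$. The remaining $a_j$ are bounded. Hence $a\cdot b\ge c|a|^2$ and $q_n\ge c|a|$. Since $|b|^2\le|a|^2+q_n^2$, we get $q_n\ge c|b|\ge c|n|\min_jS_j$. Taking $x=y$ in \eqref{e:Phi} gives $\Phi\le2\min_jS_j$. Together with (i), this shows that $q_n\ge\max\{1,c|n|\}\Phi$ on $\overline\Omega\times\overline\Omega$, and that $\Phi\ge c$. Summing \eqref{e:G} over $n$ gives the bound on $T$.
\end{proof}

Every PML satisfies \eqref{e:delta} for some $\delta$. So \eqref{e:T} always converges, with all derivatives, and $(P_0-1)Ts=0$ in $Q_\st$ for $s\in L^2(Q_\st)$.

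\begin{lemma}[Method of images]\label{l:images}
For every $f\in L^2(Q_\tr)$ there is a unique $u\in H^1_0(Q_\tr)$ with $(-k^{-2}\Delta_\sigma-1)u=f$. The operator $R_0^D:f\mapsto u$ is bounded. If $f\in L^2(Q_\st)$, then $R_0^Df=R_0f+Tf$ in $Q_\st$.
\end{lemma}

\begin{proof}
Extend $\sigma_j$ to $\R$ by repeated even reflection in $\pm R_{\tr,j}$. Put $\gamma_j(x):=\int_0^{x_j}\alpha_j$ and $\mathcal G(x,y):=G(\gamma(x)-\gamma(y))$. We have
\[
\gamma_j(x)-\gamma_j(y)=(x_j-y_j)(1+im_j),\qquad 0\le m_j\le\max_l\|\sigma_l\|_\infty .
\]
The squares of these numbers lie in a fixed sector of opening less than $\pi$, so $|\rho(\gamma(x)-\gamma(y))|\asymp|x-y|$. Also $m_j\ge c$ when $|x_j-y_j|\ge4R_{\tr,j}$, so Lemma \ref{l:root} gives $\Im\rho\ge c|x-y|$ for large $|x-y|$. Thus $\mathcal G$ and $\nabla_x\mathcal G$ are bounded by an integrable function of $x-y$. The constants in this proof may depend on $k$ and $\sigma$.

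Consider the symmetric bilinear form
\[
B(u,\varphi):=\int A\Big(k^{-2}\sum_j\alpha_j^{-2}\partial_ju\,\partial_j\varphi-u\varphi\Big)dx .
\]
We claim that
\begin{equation}\label{e:fund}
B(\mathcal G(\cdot,y),\varphi)=\varphi(y)\qquad\text{for }\varphi\in C_c^\infty(\R^d).
\end{equation}
To see this, we continue analytically in the stretching parameter, as in \cite{KP10}. Replace $\alpha_j$ by $1+\zeta\sigma_j$ everywhere, with $\Re\zeta\ge0$. The sector argument still applies, locally uniformly in $\zeta$. So the left-hand side of \eqref{e:fund} is continuous for $\Re\zeta\ge0$ and holomorphic for $\Re\zeta>0$. For $\zeta>0$ the map $\gamma$ is a real bi-Lipschitz change of variables. It turns \eqref{e:fund} into $(P_0-1)G=\delta_0$, tested on a Lipschitz function. Hence \eqref{e:fund} holds for all these $\zeta$, and in particular for $\zeta=i$.

Extend $f$ to $\R^d$ by repeated odd reflection and put $u(x):=\int\mathcal G(x,y)f(y)A(y)\,dy$. By Young's inequality $u\in H^1_{\rm loc}$, with $\|u\|_{H^1(Q_\tr)}\le C\|f\|_{L^2(Q_\tr)}$. By \eqref{e:fund}, $u$ solves the equation. Reflection in a face sends $\gamma_j$ to $\pm2L_j-\gamma_j$, so it preserves $\mathcal G$ and $A$. Hence $u$ is odd across each face, and $u\in H^1_0(Q_\tr)$.

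For uniqueness, let $u_0\in H^1_0(Q_\tr)$ solve the homogeneous problem, and let $u$ be the solution just constructed with data $\overline{Au_0}$. Then $0=B(u_0,u)=B(u,u_0)=\|Au_0\|^2$.

Finally, $\gamma$ maps the $n$th reflected copy of $y\in Q_\st$ to $z_n+\ve_ny$. Splitting the integral for $u$ into these copies gives \eqref{e:T}.
\end{proof}

\begin{lemma}[The norm of $T$ on a box]\label{l:box}
Fix the $L_j$ and let $\Omega=\prod_j(-r_j,r_j)$. Then \eqref{e:Phibox} holds. For large $k$ and fixed compact $K'\subset\Omega$, as operators on $L^2(\Omega)$,
\[
\|T\|\asymp k^{(1-d)/2}e^{-k\Phi},\qquad \|T1_{K'}\|+\|1_{K'}T\|\le Ce^{-k(\Phi+c)} .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:dominant} and compactness, $\sum_{|n|>1}|T_n(x,y)|\le Ce^{-k(\Phi+c)}$. For the remaining terms, $q_{\pm e_j}=\Im\rho$, where
\[
\rho^2=(a+2iS_j)^2+t^2,\qquad a=2R_{\tr,j}\mp(x_j+y_j),\qquad t^2=\sum_{i\ne j}(x_i-y_i)^2 .
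\]
For $t>0$ we have $0<\arg\rho<\arg(a+2iS_j)$, and hence
\[
\partial_a\Im\rho=\Im\frac{a+2iS_j}\rho>0,\qquad \partial_t\Im\rho=\Im\frac t\rho<0 .
\]
So $q_{\pm e_j}$ attains its minimum over $\overline\Omega\times\overline\Omega$ exactly on the finite set
\[
Z_j^\pm:=\big\{x_j=y_j=\pm r_j,\ \ x_i=-y_i\in\{-r_i,r_i\}\text{ for }i\ne j\big\},
\]
which gives \eqref{e:Phibox}. At these points all $2d$ inward partial derivatives are positive. Therefore
\[
q_{\pm e_j}(x,y)\ge\Phi+c\operatorname{dist}\big((x,y),Z_j^\pm\big).
\]
With \eqref{e:G}, the Hilbert--Schmidt norm gives $\|T\|\le Ck^{(d+1)/2-d}e^{-k\Phi}$, and also the bounds involving $K'$.

For the lower bound, choose $j$ attaining the minimum in \eqref{e:Phibox} and $(x^*,y^*)\in Z_j^+$. The sets $Z_i^\pm$ are pairwise disjoint, so $T=-T_{e_j}+O(e^{-k(\Phi+c)})$ near $(x^*,y^*)$. Let $X,X'\subset\Omega$ be cubes of side $c/k$ with vertices $x^*$ and $y^*$. If $c$ is small, \eqref{e:G} shows that $|T_{e_j}/T_{e_j}(x^*,y^*)-1|\le1/2$ on $X\times X'$. Testing on the normalised indicator functions of $X$ and $X'$ gives $\|T\|\ge ck^{(d+1)/2-d}e^{-k\Phi}$.
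\end{proof}

For the rest of this section we fix a PML satisfying \eqref{e:angle} and take $\Omega=B(0,r)$. For $\mu\ge0$ and $0<\arg\lambda<\pi/2$ put
\[
\Xi(\mu,\lambda):=(\mu^2-\lambda^2)^{1/2}-\mu\arcsinh(i\mu/\lambda),
\]
so that
\[
\partial_\mu\Xi=-\arcsinh(i\mu/\lambda),\qquad \partial_\lambda\Xi=(\mu^2-\lambda^2)^{1/2}/\lambda .
\]
Since $2\cosh\Re\arcsinh(iw)=|w+1|+|w-1|$, we have $\Re\Xi=\Psi$. The function $\Psi$ is homogeneous of degree one and strictly decreasing in $\mu$. The function $\tau(\mu)=\int_0^\mu\arccosh\max\{1,s/r\}\,ds$ is convex and vanishes on $[0,r]$.

\begin{lemma}[Properties of the exponents]\label{l:Psi}
\leavevmode
\begin{enumerate}
\item[(i)] For $\mu>0$ we have $\Re\partial_\lambda\Xi>0>\Im\partial_\lambda\Xi$, so $\Psi$ is strictly increasing in $\Re\lambda$ and in $\Im\lambda$. For $\mu\ge0$ and $t\ge1$ we have $\Psi(\mu,t\lambda)\ge\Psi(\mu,\lambda)+(t-1)\Im\lambda$.
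\item[(ii)] Define $\mu_\Lambda\ge r$ by $2\tau(\mu_\Lambda)=\Lambda$, and let
\[
\mu_*:=r\Big(\frac{|L|^2-r^2\cos^2\theta}{|L|^2-r^2}\Big)^{1/2}>r .
\]
Then $F_\Lambda$ is minimal at $\max\{\mu_*,\mu_\Lambda\}$, and $F_\Lambda(\mu)\ge c\mu-C$. Consequently $\Phi_\Lambda=\Phi_0-\Lambda$ if $\mu_\Lambda\le\mu_*$, and $\Phi_\Lambda=2\Psi(\mu_\Lambda,L)$ otherwise.
\item[(iii)] $\Phi_\Lambda$ has a single zero $\Lambda_c$, and $\Lambda_c>2\tau(R_{\min})$.
\end{enumerate}
\end{lemma}

The ratio $\mu_*/r$ also occurs in the analysis of spherical layers in \cite{Sph26}.

\begin{proof}
(i) The argument of $(\mu^2-\lambda^2)^{1/2}$ lies in $(\arg\lambda-\pi/2,0)$, which gives the signs. Moreover $\partial_t\Psi(\mu,t\lambda)=t^{-1}\Re(\mu^2-t^2\lambda^2)^{1/2}\ge\Im\lambda$.

(ii) $F_\Lambda$ decreases on $[0,\mu_\Lambda]$. For $\mu>\mu_\Lambda$, \eqref{e:Psi} shows that $F_\Lambda'$ has the sign of
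\[
2|L|/r-|L/\mu+1|-|L/\mu-1| .
\]
This is positive exactly when $L/\mu$ lies inside the ellipse with foci $\pm1$ and semi-major axis $|L|/r$, that is, when $\mu>\mu_*$. Also $F'_\Lambda\to2\log(|L|/r)>0$ as $\mu\to\infty$.

(iii) By (ii), $\Phi_\Lambda$ is continuous, is strictly decreasing, and tends to $-\infty$. For $\Lambda=2\tau(R_{\min})$, comparing integrands in \eqref{e:Psi} gives $(2\tau(\mu)-\Lambda)_+\ge-2\Psi(\mu,R_{\min})$. By (i), $\Psi(\mu,L)>\Psi(\mu,R_{\min})$. Hence $F_\Lambda>0$.
\end{proof}

We now recall what we need about Bessel functions. Write $\sj_p(t)$, $\sy_p(t)$, $\sh_p(t)$ for $t^{-\nu}$ times $J_{p+\nu}(t)$, $Y_{p+\nu}(t)$, $H^{(1)}_{p+\nu}(t)$, and put $\mu^{(p)}:=(p+\nu)/k$. By \cite[10.14.1, 10.14.5]{DLMF},
\begin{equation}\label{e:J}
|J_{k\mu}(kt)|\le e^{-k\tau(\mu)}\qquad(\mu\ge0,\ 0<t\le r).
\end{equation}
Debye's formula \cite[10.19.3]{DLMF} gives $J_{k\mu}(kt)=e^{k\Psi(\mu,t)+o(k)}$, locally uniformly in $\mu>t>0$. Finally, as $k\to\infty$,
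\begin{equation}\label{e:H}
H^{(1)}_{k\mu}(k\lambda)=-i\Big(\frac2{\pi k}\Big)^{1/2}e^{-i\pi k\mu/2}(\mu^2-\lambda^2)^{-1/4}e^{-k\Xi(\mu,\lambda)}\big(1+o(1)\big),
\end{equation}
uniformly for $\mu\ge0$, $|\lambda|\ge c$, and $\arg\lambda$ in compact subsets of $(0,\pi/2)$. For large order this is \cite[10.27.8, 10.41.4, \S10.41(iii)]{DLMF}, and for bounded order it is \cite[10.17.5]{DLMF}. In particular $|\sh_p(k\lambda)|\le C\exp(-k\Psi(\mu^{(p)},\lambda))$.

By \eqref{e:angle}, the image points have real directions:
\begin{equation}\label{e:zn}
z_n=\lambda_n\omega_n,\qquad \omega_n\in\Sp,\qquad \lambda_n=2t_nL,\qquad t_n:=|(n_jR_{\tr,j})_j|/R_{\min}\ge|n| .
\end{equation}

\begin{lemma}[The weighted norm of $T$ on a ball]\label{l:kappa}
Let $\Lambda\ge0$ and $N=ke^{k\Lambda}$.
\begin{enumerate}
\item[(i)] For large $k$, $\kappa(\Omega,N)\le k^Ce^{-k\Phi_\Lambda}$.
\item[(ii)] Given $\eta>0$, there are $h_0>0$ and, for large $k$, a function $v_0\ne0$ with the following properties. For $h\in[h_0,2h_0]$, the translate $v_h:=v_0(\cdot-he_1)$ is supported in $\overline B(0,r-h_0)$ and
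\[
|\langle Tv_h,v_h\rangle|\ge e^{-k(\Phi_\Lambda+\eta)}\|v_h\|_N^2 .
\]
As $h$ varies, $\arg\langle Tv_h,v_h\rangle$ takes every value modulo $2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_p$ be the kernel of the projection onto spherical harmonics of degree $p$, so that $|Z_p|\le C(1+p)^{d-2}$. For a harmonic $\cY$ of degree $p$, the Funk--Hecke formula reads
\begin{equation}\label{e:FH}
\int_{\Sp}e^{ik\omega\cdot x}\cY(\omega)\,d\omega=(2\pi)^{d/2}i^p\,\sj_p(k|x|)\cY(x/|x|).
\end{equation}
For $\Re\lambda>|x|$ and $\omega_0\in\Sp$, the addition theorem \cite[10.23.7--8]{DLMF} reads
\[
G(\lambda\omega_0-x)=\tfrac{i\pi}2k^d\sum_p\sh_p(k\lambda)\,\sj_p(k|x|)\,Z_p(\omega_0,x/|x|).
\]
Since $\Re\lambda_n>2r$, the two formulae give, for $v,v'\in L^2(\Omega)$ and a new constant $c_d\ne0$,
\begin{equation}\label{e:trans}
\langle T_nv,v'\rangle=c_dk^d\sum_pi^{-p}\sh_p(k\lambda_n)\int_{\Sp}Z_p(\omega_n,\omega)\,\hat v(\ve_n\omega)\,\overline{\hat v'(\omega)}\,d\omega .
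\end{equation}

(i) Let $\|v\|_N=\|v'\|_N=1$, and expand $\hat v=\sum a_\ell$ and $\hat v'=\sum a'_m$ in spherical harmonics. By \eqref{e:free}, $\|a_\ell\|\le C$. Since $\|v\|_{L^2}\le e^{k\Lambda/2}$, \eqref{e:J} and \eqref{e:FH} give $\|a_\ell\|\le C\exp(k\Lambda/2-k\tau(\mu^{(\ell)}))$. Thus
\[
\|a_\ell\|\le Ce^{-k\beta(\mu^{(\ell)})},\qquad \beta:=(\tau-\Lambda/2)_+,
\]
and likewise for $a'_m$.

The product $a_\ell(\ve_n\omega)\overline{a'_m(\omega)}$ is a polynomial of degree at most $\ell+m$, so it contributes to \eqref{e:trans} only for $p\le\ell+m$. Put $\bar\mu:=(\mu^{(\ell)}+\mu^{(m)})/2$. For these $p$ we have $\mu^{(p)}\le2\bar\mu$. By Lemma \ref{l:Psi}(i) and the convexity of $\beta$,
\[
\Psi(\mu^{(p)},\lambda_n)+\beta(\mu^{(\ell)})+\beta(\mu^{(m)})\ge F_\Lambda(\bar\mu)+2(t_n-1)\Im L .
\]
Since $F_\Lambda(\bar\mu)\ge\max\{\Phi_\Lambda,c\bar\mu-C\}$, we obtain
\begin{equation}\label{e:Tn}
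|\langle T_nv,v'\rangle|\le Ck^d\sum_{\ell,m}(1+\ell+m)^{d-1}e^{-kF_\Lambda(\bar\mu)-2k(t_n-1)\Im L}
\le k^Ce^{-k\Phi_\Lambda-2k(t_n-1)\Im L}.
\end{equation}
Summing over $n$ proves (i).

(ii) Relabel the axes so that $R_{\tr,1}=R_{\min}$. Let $\mu>r$ minimise $F_\Lambda$, and put $\ell:=\lfloor k\mu\rfloor$, $r':=r-3h_0$ and $\cY(\omega):=(\omega_1+i\omega_2)^\ell$. Let $v_0$ be the multiple of $1_{|y|<r'}\,\sj_\ell(k|y|)\cY(y/|y|)$ for which $\hat v_0=\cY$. By \eqref{e:FH},
\[
\|v_0\|^2_{L^2}=(2\pi)^{-d}\|\cY\|^2\Big/\int_0^{r'}\sj_\ell(kt)^2t^{d-1}\,dt .
\]
The norm $\|\cdot\|_N$ is translation invariant, so Debye's formula gives
\begin{equation}\label{e:vh}
\|v_h\|_N^2\le\exp\Big(k\big(-2\Psi(\mu,r')-\Lambda\big)_++o(k)\Big).
\end{equation}

The purpose of the translation is to make one face dominant. For $|n|=1$, the number $\langle T_nv_h,v_h\rangle$ is given by \eqref{e:trans} with $v=v'=v_0$, except that $\lambda_{\pm e_1}$ becomes $2(L\mp h)$. For $n=e_1$,
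\[
\cY(\ve_n\omega)\overline{\cY(\omega)}=(-1)^\ell(\omega_1-i\omega_2)^{2\ell},
\]
which is a spherical harmonic of degree $2\ell$. Hence
\begin{equation}\label{e:lead}
\langle T_{e_1}v_h,v_h\rangle=c_dk^d\,\sh_{2\ell}\big(2k(L-h)\big),
\end{equation}
and by \eqref{e:H} this has modulus $\exp(-2k\Psi(\mu,L-h)+o(k))$.

The other terms with $|n|=1$ involve only $p\le2\ell$. By Lemma \ref{l:Psi}(i) they are at most $\exp(-2k\Psi(\mu,L)+o(k))$, which is exponentially smaller than \eqref{e:lead}. By \eqref{e:Tn}, the terms with $|n|>1$ sum to at most $e^{-k(\Phi_\Lambda+c)}\|v_h\|_N^2$, with $c>0$ independent of $h_0$. As $h_0\to0$,
\[
2\Psi(\mu,L-h)+\big(-2\Psi(\mu,r')-\Lambda\big)_+\longrightarrow\Phi_\Lambda .
\]
Fix $h_0$ small. Then \eqref{e:vh} shows that $\langle Tv_h,v_h\rangle=-(1+o(1))\langle T_{e_1}v_h,v_h\rangle$ uniformly in $h$, and that the stated lower bound holds. By \eqref{e:H} and $\Im\partial_\lambda\Xi<0$, the argument of \eqref{e:lead} changes by at least $ck$ as $h$ crosses $[h_0,2h_0]$.
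\end{proof}

\section{Results about the black-box resolvent}

Fix a real $\psi\in C_c^\infty(\Omega)$ equal to one near $K$. In this section and the next, norms and inner products are taken over $\Omega$, and constants depend only on $K$, $\Omega$ and the cut-off functions.

\begin{lemma}[Conservation of flux]\label{l:flux}
Let $u,f\in\cH(\Omega)$, with $u$ locally in $\cD$ and $(P-1)u=f$ in $\Omega$. Put $s:=(1-\psi)f-[P_0,\psi]u$, so that $(P_0-1)(1-\psi)u=s$ in $\Omega$. Then
\begin{equation}\label{e:cacc}
\|[P_0,\psi]u\|\le Ck^{-1}\big(\|u\|+\|f\|\big),
\end{equation}
and $\Im\langle(1-\psi)u,s\rangle=\Im\langle u,f\rangle$.
\end{lemma}

\begin{proof}
We have $[P_0,\psi]u=-k^{-2}(2\nabla\psi\cdot\nabla u+u\Delta\psi)$, so \eqref{e:cacc} is Caccioppoli's inequality in $\Omega\setminus K$. Let $u':=(1-\psi)u$, and let $\chi\in C_c^\infty(\Omega)$ be real and equal to one near $\supp\psi$. By self-adjointness, both of the numbers
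\[
\langle\chi u,(P-1)\chi u\rangle=\langle\chi u,\chi f+[P_0,\chi]u\rangle,\qquad
\langle\chi u',(P_0-1)\chi u'\rangle=\langle\chi u',\chi s+[P_0,\chi]u'\rangle
\]
are real. On $\supp(1-\chi)$ we have $u=u'$ and $f=s$. So the difference of these numbers is $\langle u,f\rangle-\langle u',s\rangle$.
\end{proof}

For $f\in\cH(\Omega)$, and for $w\in L^2(Q_\st)$ with $(P_0-1)w=0$ in $Q_\st$, define
\[
\cS^\pm f:=(1-\psi)f-[P_0,\psi]R_P^\pm f,\qquad
\cW w:=(1-\psi)w+R_P[P_0,\psi]w,\qquad
\cM w:=-[P_0,\psi]\cW w .
\]
Then $(P-1)\cW w=0$ in $Q_\st$, and
\begin{equation}\label{e:rep}
(1-\psi)R^\pm_Pf=R_0^\pm\cS^\pm f,\qquad (1-\psi)\cW w=w+R_0\cM w\quad\text{in }Q_\st .
\end{equation}
Both identities follow from uniqueness for the free problem. For the second, note that $(1-\psi)\cW w-w$ equals $R_P[P_0,\psi]w$ outside $\supp\psi$. It therefore extends to an outgoing function on $\R^d$, which $P_0-1$ maps to $\cM w$. Since $[P_0,\psi]$ is formally skew-adjoint, we also have
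\begin{equation}\label{e:dual}
\langle\cW w,g\rangle=\langle w,\cS^-g\rangle\qquad\text{for }g\in\cH(\Omega).
\end{equation}
Let $\|w\|_N^*:=\sup\{|\langle w,v\rangle|:v\in L^2(\Omega),\ \|v\|_N=1\}$.

\begin{lemma}[Weighted bounds]\label{l:weighted}
If $N_P\le N$, then
\[
\|\cS^\pm f\|_N\le CN^{1/2}\|f\|,\qquad \|\cW w\|\le CN^{1/2}\|w\|_N^*,\qquad \|\cM w\|_N\le C\|w\|_N^* .
\]
\end{lemma}

\begin{proof}
Let $s=\cS^\pm f$. By \eqref{e:cacc} and $N\ge k$, we have $\|s\|\le CNk^{-1}\|f\|$. By \eqref{e:free}, \eqref{e:rep} and Lemma \ref{l:flux},
\[
\Im\langle R_0s,s\rangle=\pm\Im\langle R_P^\pm f,f\rangle\le N\|f\|^2 .
\]
These two estimates give the first bound. The second then follows from \eqref{e:dual}.

Now let $s=\cM w$. By \eqref{e:cacc} and the second bound, $k^2N^{-1}\|s\|^2\le C(\|w\|_N^*)^2$. Lemma \ref{l:flux} with $u=\cW w$ and $f=0$, together with \eqref{e:rep}, gives $\Im\langle w+R_0s,s\rangle=0$. Hence
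\[
\|s\|_N^2\le\|w\|_N^*\|s\|_N+C(\|w\|_N^*)^2,
\]
which implies the third bound.
\end{proof}

\begin{lemma}[Changing the cut-offs]\label{l:cutoff}
Let $\chi\in C_c^\infty(\Omega)$ equal one near $K$. Then $N_P\le C(k+\|\chi R_P\chi\|)$. If $E_P<\infty$, then
\[
\big\|\chi\big(R_P-(P^D_\sigma-1)^{-1}\big)\chi\big\|_{\cH\to\cD}\le CE_P .
\]
\end{lemma}

\begin{proof}
Let $\Omega'$ be an open neighbourhood of $K$ on which $\chi=1$, and take $\psi$ supported in $\Omega'$. By \eqref{e:rep}, \eqref{e:free}, and \eqref{e:cacc} on $\Omega'$,
\[
\|1_\Omega R_P^\pm f\|\le C\big(\|1_{\Omega'}R_P^\pm f\|+k\|f\|\big)\qquad\text{for }f\in\cH(\Omega).
\]
This bounds $1_\Omega R_P^-1_{\Omega'}$ by $C(k+\|\chi R_P\chi\|)$, and hence also its adjoint $1_{\Omega'}R_P1_\Omega$. A second application bounds $1_\Omega R_P1_\Omega$.

The difference $e$ of the exact and PML solutions satisfies $(P-1)e=0$ in $\Omega$. So $P\chi e=\chi e+[P_0,\chi]e$, and Caccioppoli's inequality gives the second claim.
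\end{proof}

\section{Results about the truncated black-box resolvent}

\begin{lemma}[Reduction to an equation for the source]\label{l:reduce}
\leavevmode
\begin{enumerate}
\item[(i)] Let $f\in\cH(\Omega)$, let $(P_\sigma^D-1)u^D=f$, and put $s:=(1-\psi)f-[P_0,\psi]u^D$. Then
\begin{equation}\label{e:reduce}
(1-\psi)u^D=R_0^Ds,\qquad u^D=R_Pf+\cW Ts\ \text{ in }Q_\st,\qquad s=\cS^+f+\cM Ts .
\end{equation}
\item[(ii)] If $I-\cM T$ is invertible on $L^2(\Omega)$, then $P^D_\sigma-1$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first identity follows from the uniqueness in Lemma \ref{l:images}. Let $w:=Ts$. In $Q_\st\setminus\supp\psi$ the function $u^D-(1-\psi)w$ equals $R_0s$. It therefore extends to an outgoing solution $U$ of $(P-1)U=f+[P_0,\psi]w$. This gives the second identity, and substituting it in the definition of $s$ gives the third.

(ii) If $f=0$, then \eqref{e:reduce} gives $s=0$ and then $u^D=0$. This proves injectivity.

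Given $f\in\cH(\Omega)$, let $s$ solve $s=\cS^+f+\cM Ts$, and put $u:=R_Pf+\cW Ts$. In $Q_\st$ we have $(P-1)u=f$ and, by \eqref{e:rep},
\[
(1-\psi)u=R_0\cS^+f+Ts+R_0\cM Ts=R_0^Ds .
\]
So the function equal to $u$ in $Q_\st$ and to $R_0^Ds$ outside $\supp\psi$ solves the PML problem.

For general $g\in\cH(Q_\tr)$, put $u_1:=(1-\psi)R_0^D1_{Q_\tr\setminus\Omega}\,g$. Then $g-(P^D_\sigma-1)u_1\in\cH(\Omega)$, and the previous case applies. Each step is bounded on $\cH(Q_\tr)$, so the inverse is bounded into the graph norm.
\end{proof}

\begin{lemma}[A black box with one resonance]\label{l:model}
Let $N\ge k$ and $v\in L^2(K)$ with $\|v\|_N^2\le1/N$, and put $t:=\langle Tv,v\rangle$. Let $\zeta\in\C$ satisfy
\[
|\zeta|=1/N,\qquad \Im\zeta=-\Im\langle R_0v,v\rangle .
\]
Then there is a black box in $K$ with $N\le N_P\le CN$ and the following property. If $\zeta=t$, then $P^D_\sigma-1$ is not injective. Otherwise $E_P\ge N|t|/|\zeta-t|$.
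\end{lemma}

\begin{proof}
The number $\xi:=1+\zeta+\langle R_0v,v\rangle$ is real. On $\cH=\C\oplus L^2(\R^d)$, with domain $\C\oplus H^2(\R^d)$, define
\[
P(a,u):=\big(\xi a+\langle u,v\rangle,\ P_0u+av\big).
\]
This operator is self-adjoint and satisfies the black-box axioms with $\cH_0=\C\oplus L^2(K)$. The unique outgoing solution of $(P-1)(a,u)=(b,f)$ is
\[
a=\zeta^{-1}\big(b-\langle R_0f,v\rangle\big),\qquad u=R_0f-aR_0v .
\]
In particular there is no non-zero compactly supported solution of the homogeneous equation. Since $\|v\|_{L^2}\le1/k$, \eqref{e:free} gives $N\le N_P\le CN$.

For the PML problem, $R_0$ is replaced by $R_0^D$, and hence $\zeta$ by $\zeta-t$. If $\zeta=t$, then $(1,-R_0^Dv)$ lies in the kernel. Otherwise the data $(1,0)$ give $E_P\ge|(\zeta-t)^{-1}-\zeta^{-1}|=N|t|/|\zeta-t|$.
\end{proof}

\section{Proofs of Theorems \ref{t:upper}--\ref{t:threshold}}

\begin{proof}[Proof of Theorem \ref{t:worst}]
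(i) Let $\kappa:=\kappa(\Omega,N)$, so that $\|Ts\|_N^*\le\kappa\|s\|_N$. By Lemma \ref{l:weighted}, $\|\cM Ts\|_N\le C\kappa\|s\|_N$. If $C\kappa\le1/2$, then $I-\cM T$ is invertible, and Lemma \ref{l:reduce} shows that $P^D_\sigma-1$ is too. The source in \eqref{e:reduce} satisfies
\begin{equation}\label{e:s}
\|s\|_N\le2\|\cS^+f\|_N\le CN^{1/2}\|f\| .
\end{equation}
Therefore $\|u^D-R_Pf\|=\|\cW Ts\|\le CN^{1/2}\kappa\|s\|_N\le CN\kappa\|f\|$.

(ii) The numerical radius of a sesquilinear form is at least half its norm. So there is $v\in L^2(K)$ with $\|v\|_N^2=1/N$ and $N|t|\ge\kappa(K,N)/3$, where $t=\langle Tv,v\rangle$. Since $\Im\langle R_0v,v\rangle\le1/N$, we can choose $\zeta$ as in Lemma \ref{l:model}. Then
\[
E_P\ge N\frac{N|t|}{1+N|t|}\ge\frac N4\min\{1,\kappa(K,N)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
The bounds on $\Phi$ are in Lemma \ref{l:dominant}(ii). By the same lemma,
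\[
\kappa(\Omega,N_P)\le k^{-2}N_P\|T\|_{L^2(\Omega)\to L^2(\Omega)}\le Ck^{(d-3)/2}N_Pe^{-k\Phi}.
\]
Now apply Theorem \ref{t:worst}(i) with $N=N_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
If $\eta<\Phi$ and $k$ is large, then $\kappa(\Omega,N_P)$ is small, so the PML problem is well posed and \eqref{e:s} holds with $N=N_P$. Let $f,g\in\cH(\Omega)$ have norm one, and let $K':=\supp\psi$. By \eqref{e:reduce} and \eqref{e:dual},
\[
\langle u^D-R_Pf,g\rangle=\langle Ts,\cS^-g\rangle .
\]
Outside $K'$ we have $s=f$ and $\cS^-g=g$. By \eqref{e:s} and Lemma \ref{l:weighted}, both $s$ and $\cS^-g$ have $L^2$ norm at most $CN_P$. Lemma \ref{l:box} therefore gives
\[
\langle Ts,\cS^-g\rangle=\big\langle T1_{\Omega\setminus K'}f,\,1_{\Omega\setminus K'}g\big\rangle+O\big(N_P^2e^{-k(\Phi+c)}\big).
\]
Taking the supremum over $f$ and $g$, and using Lemma \ref{l:box} again, we find that
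\[
\big|E_P-\|T\|_{L^2(\Omega)\to L^2(\Omega)}\big|\le CN_P^2e^{-k(\Phi+c)}.
\]
If also $\eta<c/2$, the right-hand side is exponentially smaller than $\|T\|\asymp k^{(1-d)/2}e^{-k\Phi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:threshold}]
Let $N:=ke^{k\Lambda}$. For (i), we have $\kappa(\Omega,N_P)\le\kappa(\Omega,C_0N)\le C_0\kappa(\Omega,N)$. Combine Lemma \ref{l:kappa}(i) with Theorem \ref{t:worst}(i), applied with $N_P$ in place of $N$.

For (ii), apply Lemma \ref{l:kappa}(ii) with $\eta/2$, and then Theorem \ref{t:worst}(ii) with $K=\overline B(0,r-h_0)$.

For (iii), we have $\Phi_\Lambda<0$. Apply Lemma \ref{l:kappa}(ii) with $\eta<-\Phi_\Lambda$, and let $K=\overline B(0,r-h_0)$. For large $k$ and every $h$,
\[
|\langle Tv_h,v_h\rangle|>\|v_h\|_N^2\ge\Im\langle R_0v_h,v_h\rangle\ge0 .
\]
The argument of $\langle Tv_h,v_h\rangle$ takes both values $\pm\pi/2$. By continuity, $\Im\langle(R_0+T)v_h,v_h\rangle=0$ for some $h$. Let $v$ be the multiple of this $v_h$ for which $t=\langle Tv,v\rangle$ has modulus $1/N$. Then $\|v\|_N^2\le1/N$, and Lemma \ref{l:model} applies with $\zeta=t$.
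\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ball}]
Here $P=-k^{-2}\mathsf c^2\Delta$ on $L^2(\mathsf c^{-2}dx)$, with domain $H^2(\R^d)$, where $\mathsf c=1/\sn<1$ in $K$ and $\mathsf c=1$ elsewhere. Relabel the axes so that $R_{\tr,1}=R_{\min}$, and take $\psi$ supported in a ball $B(0,r_2)\subset\Omega$. Let $\ell$ be a large multiple of $4$ and $\cY:=(\omega_1+i\omega_2)^\ell$.

We use the quasi-resonant frequencies of the ball (see, e.g., \cite{Ca12}). Consider the equation
\[
\sn\,\frac{\sj_\ell'(\sn kr_1)}{\sj_\ell(\sn kr_1)}=\frac{\sy_\ell'(kr_1)}{\sy_\ell(kr_1)},
\]
with $\sn kr_1$ between the first two positive zeros of $\sj_\ell$. Both zeros are $\ell(1+o(1))$, and $\sy_\ell$ has no zero in $(0,\ell]$ \cite[\S10.21]{DLMF}. On this interval of $k$ the right-hand side is therefore bounded and continuous, while the left-hand side runs from $+\infty$ to $-\infty$. So there is a solution $k=k_\ell$, and $\mu^{(\ell)}\to\sn r_1$ as $\ell\to\infty$. For this $k$ there is $U\in H^2_{\rm loc}$ with $(P-1)U=0$ and $U=\sy_\ell(k|x|)\cY(x/|x|)$ outside $K$.

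Let $w_0:=\sj_\ell(k|x|)\cY(x/|x|)$, which is bounded uniformly in $\ell$ by \eqref{e:FH}. Put
\[
u:=iU+(1-\psi)w_0,\qquad f:=-[P_0,\psi]w_0 .
\]
Then $\|f\|\le C$, $(P-1)u=f$, and $u=\sh_\ell(k|x|)\cY(x/|x|)$ for $|x|>r_2$. Hence $u=R_Pf$. By \eqref{e:rep}, the source $s_0:=\cS^+f$ satisfies
\[
\int G(\lambda\omega-y)s_0(y)\,dy=\sh_\ell(k\lambda)\cY(\omega),\qquad\omega\in\Sp,
\]
for $\lambda>r_2$, and so for $\Re\lambda>r_2$ by analytic continuation. With \eqref{e:zn}, this gives
\[
Ts_0(0)=\sum_{n\ne0}\det(\ve_n)\,\sh_\ell(2kt_nL)\,\cY(-\ve_n\omega_n).
\]
Now $\cY(\pm e_1)=\cY(\pm e_2)=1$, and $\cY(\pm e_j)=0$ for $j\ge3$. So each term with $t_n=1$ equals $-\sh_\ell(2kL)$ or $0$, and those with $n=\pm e_1$ are non-zero. The terms with $t_n>1$ have an exponentially smaller sum, by \eqref{e:H} and Lemma \ref{l:Psi}(i). Thus
\begin{equation}\label{e:big}
|Ts_0(0)|\ge\exp\big(-k\Psi(\sn r_1,2L)+o(k)\big).
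\end{equation}

If $E_P=\infty$ there is nothing to prove. Otherwise let $u^D$ and $s$ be as in Lemma \ref{l:reduce}(i), and put $e:=u^D-u$. Then $\|e\|\le CE_P$, and $s-s_0=-[P_0,\psi]e$ has norm at most $CE_P$ by \eqref{e:cacc}. By \eqref{e:rep} and \eqref{e:reduce},
\[
Ts_0=(1-\psi)e-(R_0+T)(s-s_0)\quad\text{in }\Omega,
\]
so $\|Ts_0\|_{L^2(\Omega)}\le CkE_P$. Since $(P_0-1)Ts_0=0$, the interior estimate on a ball of radius $1/k$ gives $|Ts_0(0)|\le Ck^{1+d/2}E_P$. Comparing this with \eqref{e:big}, we obtain
\[
E_P\ge\exp\big(-k\Psi(\sn r_1,2L)+o(k)\big)\qquad\text{along }k=k_\ell .
\]
By \eqref{e:Psi}, $\Psi(\sn r_1,2L)\to-\infty$ as $\sn\to\infty$, which proves the theorem.
\end{proof}

\begin{thebibliography}{LWY26}\small
\bibitem[AGS26]{AGS26} M. Averseng, J. Galkowski, and E. A. Spence. Cartesian PML truncation for the Helmholtz equation is exponentially accurate at high frequency. arXiv:2609.11343, 2026.
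\bibitem[Be94]{Be94} J.-P. B\'erenger. A perfectly matched layer for the absorption of electromagnetic waves. \emph{J. Comput. Phys.}, 114:185--200, 1994.
\bibitem[BP13]{BP13} J. H. Bramble and J. E. Pasciak. Analysis of a Cartesian PML approximation to acoustic scattering problems in $\R^2$ and $\R^3$. \emph{J. Comput. Appl. Math.}, 247:209--230, 2013.
\bibitem[Bu98]{Bu98} N. Burq. D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel. \emph{Acta Math.}, 180:1--29, 1998.
\bibitem[Bu02]{Bu02} N. Burq. Lower bounds for shape resonances widths of long range Schr\"odinger operators. \emph{Amer. J. Math.}, 124:677--735, 2002.
\bibitem[Ca12]{Ca12} Y. Capdeboscq. On the scattered field generated by a ball inhomogeneity of constant index. \emph{Asymptot. Anal.}, 77, 2012. arXiv:1108.0615.
\bibitem[CX13]{CX13} Z. Chen and X. Xiang. A source transfer domain decomposition method for Helmholtz equations in unbounded domain. \emph{SIAM J. Numer. Anal.}, 51:2331--2356, 2013.
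\bibitem[DV12]{DV12} K. Datchev and A. Vasy. Semiclassical resolvent estimates at trapped sets. \emph{Ann. Inst. Fourier}, 62:2379--2384, 2012.
\bibitem[DLMF]{DLMF} NIST Digital Library of Mathematical Functions. \texttt{https://dlmf.nist.gov}.
\bibitem[DZ19]{DZ19} S. Dyatlov and M. Zworski. \emph{Mathematical Theory of Scattering Resonances}. American Mathematical Society, 2019.
\bibitem[Fr48]{Fr48} K. O. Friedrichs. On the perturbation of continuous spectra. \emph{Comm. Pure Appl. Math.}, 1:361--406, 1948.
\bibitem[GLS23]{GLS23} J. Galkowski, D. Lafontaine, and E. A. Spence. Perfectly-matched-layer truncation is exponentially accurate at high frequency. \emph{SIAM J. Math. Anal.}, 55:3344--3394, 2023.
\bibitem[KP10]{KP10} S. Kim and J. E. Pasciak. Analysis of a Cartesian PML approximation to acoustic scattering problems in $\R^2$. \emph{J. Math. Anal. Appl.}, 370:168--186, 2010.
\bibitem[LSW21]{LSW21} D. Lafontaine, E. A. Spence, and J. Wunsch. For most frequencies, strong trapping has a weak effect in frequency-domain scattering. \emph{Comm. Pure Appl. Math.}, 74:2025--2063, 2021.
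\bibitem[LS98]{LS98} M. Lassas and E. Somersalo. On the existence and convergence of the solution of PML equations. \emph{Computing}, 60:229--241, 1998.
\bibitem[LWY26]{LWY26} Y. Li, Y. Wang, and J. You. Wavenumber-explicit stability and high-order finite element analysis of Helmholtz scattering with uniaxial PML truncation. arXiv:2612.03546, 2026.
\bibitem[Lu26]{Lu26} W. Lu. Convergence of the PML-BIE method for acoustic scattering in an impedance half-space. arXiv:2606.15878, 2026.
\bibitem[LLW19]{LLW19} W. Lu, J. Lai, and H. Wu. On wellposedness and convergence of UPML method for analyzing wave scattering in layered media. arXiv:1910.13932, 2019.
\bibitem[OL26]{OL26} C. Ortiz-Saavedra and M. A. Londo\~no-Arboleda. Theoretical analysis of Cartesian perfectly matched layers for the variable-speed Helmholtz equation. arXiv:2609.20992, 2026.
\bibitem[Ro93]{Ro93} V. Rokhlin. Diagonal forms of translation operators for the Helmholtz equation in three dimensions. \emph{Appl. Comput. Harmon. Anal.}, 1:82--93, 1993.
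\bibitem[SZ91]{SZ91} J. Sj\"ostrand and M. Zworski. Complex scaling and the distribution of scattering poles. \emph{J. Amer. Math. Soc.}, 4:729--769, 1991.
\bibitem[Sph26]{Sph26} Wavenumber-explicit stability and convergence analysis of spherical perfectly matched layer problems for wave scattering. Preprint, arXiv:2612.08540, 2026.
\bibitem[WZ26]{WZ26} Y. Wang and W. Zheng. Wavenumber-explicit stability and preasymptotic error analysis of UPML finite element method for obstacle scattering problems. arXiv:2607.20331, 2026.
\end{thebibliography}
\end{document}
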